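\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On block symmetric basic sequences in $L_p$ and in the Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, for every $1\le p<\infty$, the finite sequences in $L_p$ that are
invariant under changes of signs and under the permutations that respect a nested
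system of blocks. This solves a problem of Eskenazis and Gordin. For $p>2$ the
classification also holds in the Schatten class $S_p$, with the optimal dependence
on the number of levels, and it determines the order of the distortion of every
iterated mixed norm space in $L_p$ and in $S_p$.
\end{abstract}

\maketitle

\section{Introduction}

All normed spaces below are over the reals, $[n]=\{1,\ldots,n\}$, and $S_p$ is the
space of compact operators $A$ on $\ell_2$ with $\|A\|_p=(\tr|A|^p)^{1/p}<\infty$.
Fix $h,n_1,\ldots,n_h\in\N$ and write $I=[n_1]\times\cdots\times[n_h]$. For
$0\le\ell\le h$ let $\B_\ell$ be the partition of $I$ according to the first $\ell$
coordinates. Thus $\B_0=\{I\}$, and $\B_h$ consists of singletons. Let $\Gamma$ be
the group of permutations of $I$ that preserve each of these partitions. Vectors
$\{x_i\}_{i\in I}$ in a normed space are called \emph{$K$-block symmetric} if for all
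$a\in\R^I$, $\e\in\{-1,1\}^I$ and $\gamma\in\Gamma$,
\begin{equation}\label{eq:def sym}
\Big\|\sum_{i\in I}\e_ia_ix_{\gamma(i)}\Big\|\le K\Big\|\sum_{i\in I}a_ix_i\Big\|.
\end{equation}
The signed permutations in~\eqref{eq:def sym} form a group, so the reverse
inequality holds with $K$ replaced by $1/K$.

For $h=1$ these are the $K$-symmetric sequences. Johnson, Maurey, Schechtman and
Tzafriri~\cite{JMST79} showed that when $p>2$ there are very few of them in $L_p$.

\begin{theorem}[Johnson--Maurey--Schechtman--Tzafriri]\label{thm:JMST}
Fix $p\in(2,\infty)$. For every $K$-symmetric sequence $x_1,\ldots,x_n\in L_p$ there
are $w_0,w_1\ge0$ such that, up to factors that depend only on $p$ and $K$,
$$
\forall\, a\in\R^n,\qquad \Big\|\sum_{i=1}^na_ix_i\Big\|_p\asymp
\max\big\{w_0\|a\|_2,\,w_1\|a\|_p\big\}.
$$
\end{theorem}

The dependence on $p$ was studied in~\cite{JSZ85}, and Junge and Xu~\cite{JX08}
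extended Theorem~\ref{thm:JMST} to noncommutative $L_p$ spaces. The theorem does not
apply to matrix norms such as $\ell_1^s(\ell_\infty^n)$, whose symmetries are the
permutations of the rows and the signed permutations inside each row. This is the
case $h=2$ of~\eqref{eq:def sym}. Eskenazis and Gordin, who computed the distortion
of $\ell_1^s(\ell_\infty^n)$ and of its grids in $L_p$ and in $S_p$, asked
in~\cite[Sec.~1.3]{EG26} for a classification of the finite basic sequences in $L_p$
that have this symmetry.

We give such a classification for any number of levels. For a partition $\B$ of $I$
and $a\in\R^I$ denote
$$
\|a\|_{p,\B}\eqdef\bigg(\sum_{B\in\B}\Big(\sum_{i\in B}a_i^2\Big)^{p/2}\bigg)^{1/p}.
$$

\begin{theorem}\label{thm:main}
Fix $p\in(2,\infty)$ and write $\kappa=\min\{p,\frac{2p}{p-2}\}$. Let
$\{x_i\}_{i\in I}$ be a $K$-block symmetric sequence in $L_p$ or in $S_p$. Then there
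are $w_0,\ldots,w_h\ge0$ such that every $a\in\R^I$ satisfies
\begin{equation}\label{eq:main}
\frac1K\max_{0\le\ell\le h}w_\ell\|a\|_{p,\B_\ell}\le\Big\|\sum_{i\in I}a_ix_i\Big\|_p
\le3Kp\bigg(\sum_{\ell=0}^h\big(w_\ell\|a\|_{p,\B_\ell}\big)^\kappa\bigg)^{1/\kappa}.
\end{equation}
\end{theorem}

In particular, when $h=2$ the norm of $\sum_{j,k}a_{jk}x_{jk}$ lies between $1/K$
times and $6Kp$ times
$$
\max\bigg\{w_0\Big(\sum_{j,k}a_{jk}^2\Big)^{\frac12},\
w_1\Big(\sum_j\Big(\sum_ka_{jk}^2\Big)^{\frac p2}\Big)^{\frac1p},\
w_2\Big(\sum_{j,k}|a_{jk}|^p\Big)^{\frac1p}\bigg\}.
$$
Every choice of weights occurs. Indeed, $\ell_2$ embeds isometrically into $L_p$, and
hence so does the norm
\begin{equation}\label{eq:model}
a\mapsto\bigg(\sum_{\ell=0}^h\big(w_\ell\|a\|_{p,\B_\ell}\big)^p\bigg)^{1/p}.
\end{equation}
It follows that $L_p$ and $S_p$ contain the same block symmetric sequences, up to
constants that do not depend on $n_1,\ldots,n_h$.

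Let $D(p,h)$ be the infimum over those $D$ such that for all $n_1,\ldots,n_h$ and
every $1$-block symmetric sequence in $L_p$ there are weights for which
$\|\sum_ia_ix_i\|_p$ always lies between $\max_\ell w_\ell\|a\|_{p,\B_\ell}$ and $D$
times this maximum. Theorem~\ref{thm:main} gives the correct growth of $D(p,h)$ in
$h$, including a change of behavior at $p=4$.

\begin{theorem}\label{thm:sharp}
There is a universal constant $c>0$ such that for all $p\in(2,\infty)$ and $h\in\N$,
$$
c\max\Big\{(h+1)^{\max\{\frac1p,\frac12-\frac1p\}},\frac{p}{\log p}\Big\}\le D(p,h)\le
3p\,(h+1)^{\max\{\frac1p,\frac12-\frac1p\}}.
$$
\end{theorem}

For fixed $h\ge2$ we do not know the exact growth in $p$. The two bounds differ by a
factor of order $\log p$.

A block symmetric sequence in $L_2$ is equivalent to a multiple of an orthonormal
sequence. For $p<2$ one cannot expect a short list, since already the symmetric
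subspaces of $L_1$ are the averages of $2$-concave Orlicz spaces, by a theorem of
Kwapie\'n and Sch\"utt~\cite{KS85}. See also~\cite{RS88}, and~\cite{KS89,PS12} for
particular matrix norms. To state the version with several levels, we define
\emph{truncation functions} by induction on $h$. When $h=0$ they are the functions
$a\mapsto\min\{1,ca^2\}$ on $\R$, where $c\ge0$. When $h\ge1$ they are the functions
$$
\psi(a)=\min\Big\{1,\sum_{j=1}^{n_1}\varphi(a_j)\Big\},\qquad a\in\R^I,
$$
where $a_1,\ldots,a_{n_1}\in\R^{[n_2]\times\cdots\times[n_h]}$ are the slices of $a$,
and $\varphi$ is a convex combination of truncation functions with $h-1$ levels.
Given truncation functions $\Psi=(\psi_1,\ldots,\psi_d)$ on $\R^I$, write
$$
|a|_\Psi\eqdef\bigg(\sum_{\omega=1}^d\int_0^\infty\psi_\omega(a/t)\,t^{p-1}dt\bigg)^{1/p}.
$$

\begin{theorem}\label{thm:small p}
Fix $p\in[1,2)$. For every $K$-block symmetric sequence $\{x_i\}_{i\in I}$ in $L_p$
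there is a finite family $\Psi$ of truncation functions such that
\begin{equation}\label{eq:small p}
\forall\, a\in\R^I,\qquad
\frac{|a|_\Psi}{2K4^{h/p}}\le\Big\|\sum_{i\in I}a_ix_i\Big\|_p\le K|a|_\Psi.
\end{equation}
Conversely, for every such $\Psi$ there is a $1$-block symmetric sequence in $L_p$
that satisfies~\eqref{eq:small p} with $K=1$.
\end{theorem}

We make no claim about $S_p$ when $p<2$. In the remainder of the introduction we
describe an application and an extension of Theorem~\ref{thm:main}, and then the
matrix inequality on which they rest.

\subsection{The distortion of mixed norms}

For a finite dimensional normed space $X$, let $c_{L_p}(X)$ be the infimum of
$\|T\|\cdot\|T^{-1}\|$ over all linear embeddings $T:X\to L_p$, and define
$c_{S_p}(X)$ in the same way. By differentiation~\cite[Ch.~7]{BL00}, these are also
the bi-Lipschitz distortions. For $q\in[1,\infty]$ and $\tau\in[0,1]$ denote
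$$
e_p(q,\tau)\eqdef\tau\Big(\frac1p-\frac1q\Big)_++(1-\tau)\Big(\frac12-\frac1q\Big)_+
+\Big(\frac1q-\frac\tau p-\frac{1-\tau}2\Big)_+.
$$

\begin{theorem}\label{thm:distortion}
Fix $p\in(2,\infty)$ and $q_1,\ldots,q_h\in[1,\infty]$, and let
$X=\ell_{q_1}^{n_1}(\ell_{q_2}^{n_2}(\cdots(\ell_{q_h}^{n_h})\cdots))$. Then, up to
factors that depend only on $p$ and $h$,
\begin{equation}\label{eq:distortion}
c_{L_p}(X)\asymp c_{S_p}(X)\asymp\min_{1\ge\tau_1\ge\cdots\ge\tau_h\ge0}\
\prod_{t=1}^hn_t^{e_p(q_t,\tau_t)}.
\end{equation}
\end{theorem}

For $2<q<p$ the function $e_p(q,\cdot)$ has a unique minimizer, namely
$\tau=(\frac12-\frac1q)/(\frac12-\frac1p)$. So for $h=1$ we recover the formula
$c_{L_p}(\ell_q^n)\asymp n^{(p-q)(q-2)/(q^2(p-2))}$ of~\cite{FJS88}. For
$(q_1,q_2)=(1,\infty)$ we recover the formula
$c_{L_p}(\ell_1^s(\ell_\infty^n))\asymp\min\{s^{1-1/p}n^{1/p},\sqrt{sn}\}$
of~\cite{EG26}. In general, the levels interact only through the order constraint
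in~\eqref{eq:distortion}. For example, if $q_1,q_2\in(2,p)$ then the distortion of
$\ell_{q_1}^n(\ell_{q_2}^n)$ is comparable to the product of the distortions of
$\ell_{q_1}^n$ and $\ell_{q_2}^n$ when $q_1\ge q_2$, and it exceeds this product by a
power of $n$ when $q_1<q_2$.

\subsection{Crossed block structures}

The blocks need not be nested. Let $(P,\prec)$ be a finite nonempty partially ordered
set and let $I=\prod_{t\in P}[n_t]$. Call $J\subseteq P$ a \emph{down-set} if
$u\prec t\in J$ implies $u\in J$. For a down-set $J$ let $\B_J$ be the partition of
$I$ according to the coordinates in $J$, and let $\Gamma_P$ be the group of
permutations of $I$ that preserve all of these partitions. Such groups are the
generalized wreath products of~\cite{BPRS83}. If $P$ is a chain then
$\Gamma_P=\Gamma$. If $P$ consists of two incomparable points then $\Gamma_P$
permutes the rows and the columns of a matrix.

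\begin{theorem}\label{thm:poset}
Fix $p\in(2,\infty)$. Assume that vectors $\{x_i\}_{i\in I}$ in $L_p$ or in $S_p$
satisfy~\eqref{eq:def sym} for all $a$, $\e$ and $\gamma\in\Gamma_P$. Then there are
weights $w_J\ge0$, indexed by the down-sets of $P$, such that every $a\in\R^I$
satisfies
$$
\frac1K\max_Jw_J\|a\|_{p,\B_J}\le\Big\|\sum_{i\in I}a_ix_i\Big\|_p\le
K(6p)^{|P|}\bigg(\sum_J\big(w_J\|a\|_{p,\B_J}\big)^p\bigg)^{1/p}.
$$
\end{theorem}

\subsection{Martingales in the Schatten classes}

As in~\cite{JMST79,JX08}, we average over the symmetries and then use an inequality
of Rosenthal type~\cite{Ros70}. Averaging over the signs leaves us with the positive
random matrix $\sum_ia_i^2x_{\gamma(i)}^2$, where $\gamma\in\Gamma$ is random.
Revealing $\gamma$ one level at a time produces a martingale in $S_{p/2}$. An
application of the usual Rosenthal inequality at each step would multiply the
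constants, and so give a bound that is exponential in $h$. We use instead the
following form of that inequality, in which the conditional mean has coefficient one,
so that the errors of the different steps add up. For a random matrix $A$ write
$\tn{A}_r=(\E\tr|A|^r)^{1/r}$.

\begin{theorem}\label{thm:rosenthal}
Fix $r\in(1,\infty)$ and write $s=\min\{r,\frac r{r-1}\}$. Let $\xi_1,\ldots,\xi_m$ be
positive semidefinite random matrices on a finite probability space, which are
conditionally independent given a $\sigma$-algebra $\F$. Then $S=\xi_1+\cdots+\xi_m$
satisfies
\begin{equation}\label{eq:rosenthal}
\tn{S}_r^s\le\tn{\E[S|\F]}_r^s+8r\Big(\sum_{j=1}^m\tn{\xi_j}_r^r\Big)^{s/r}.
\end{equation}
\end{theorem}

For $r\le2$ this is a consequence of the uniform smoothness of $S_r$, through the
passage from a two-point inequality to a martingale inequality that is used
in~\cite{Pis75} and in~\cite[Sec.~2]{Nao12}. For $r>2$ we use exchangeable pairs, in
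the manner of~\cite{MJCFT14}. If a factor depending on $r$ is allowed in front of the
first term, then~\eqref{eq:rosenthal} is known; see~\cite{JX03,JX08}.

\section{A Rosenthal inequality with leading coefficient one}\label{sec:rosenthal}

We need two trace inequalities. The first is a form of the mean value trace
inequality of~\cite{MJCFT14}.

\begin{lemma}\label{lem:trace}
Fix $q>2$ and write $f(t)=t|t|^{q-2}$. All Hermitian matrices $A,B$ satisfy
\begin{equation}\label{eq:mean value}
\tr\big[(A-B)(f(A)-f(B))\big]\le(q-1)\tr\big[(A-B)^2\big(|A|^{q-2}+|B|^{q-2}\big)\big].
\end{equation}
If $A,B$ are positive semidefinite then also
\begin{equation}\label{eq:trace holder}
\tr\big[A^2B^{q-2}\big]\le\big(\tr\big[AB^{q-1}\big]\big)^{\frac{q-2}{q-1}}
\big(\tr A^q\big)^{\frac1{q-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Take orthonormal bases with $Au_j=\alpha_ju_j$ and $Bv_k=\beta_kv_k$, and consider the
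measure $\mu=\sum_{j,k}|\langle u_j,v_k\rangle|^2\delta_{(\alpha_j,\beta_k)}$ on $\R^2$.
Then $\tr[g_1(A)g_2(B)]=\int g_1(\alpha)g_2(\beta)d\mu$ for all functions $g_1,g_2$.
After expanding and using the cyclicity of the trace, we see
that~\eqref{eq:mean value} is the integral with respect to $\mu$ of the inequality
$$
(\alpha-\beta)(f(\alpha)-f(\beta))\le(q-1)(\alpha-\beta)^2\big(|\alpha|^{q-2}+|\beta|^{q-2}\big),
$$
which follows from the mean value theorem. Inequality~\eqref{eq:trace holder} is
H\"older's inequality for $\mu$, because
$\alpha^2\beta^{q-2}=(\alpha\beta^{q-1})^{\frac{q-2}{q-1}}(\alpha^q)^{\frac1{q-1}}$ for
$\alpha,\beta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rosenthal}]
Write $x=\tn{S}_r$, $y=\tn{\E[S|\F]}_r$ and $T=(\sum_j\tn{\xi_j}_r^r)^{1/r}$. We may
assume that $x>0$.

Suppose first that $r\le2$, so that $s=r$. McCarthy's inequality~\cite{McC67} states
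that
$$
\|A+B\|_r^r+\|A-B\|_r^r\le2\|A\|_r^r+2\|B\|_r^r
$$
for all matrices $A,B$. Let $d_j=\xi_j-\E[\xi_j|\F]$ and
$S_j=\E[S|\F]+d_1+\cdots+d_j$. The conditional mean of $d_j$ given
$\F,d_1,\ldots,d_{j-1}$ is zero, so $\tn{S_{j-1}-d_j}_r\ge\tn{S_{j-1}}_r$ by Jensen's
inequality. Hence
$$
\tn{S_j}_r^r\le\tn{S_{j-1}}_r^r+2\tn{d_j}_r^r\le\tn{S_{j-1}}_r^r+8\tn{\xi_j}_r^r.
$$
Summing over $j$ gives $x^r\le y^r+8T^r$.

Suppose now that $r>2$, so that $s=r/(r-1)$. Let $(\xi_j')$ be a copy of $(\xi_j)$
that is conditionally independent of it given $\F$, and put
$S^{(j)}=S-\xi_j+\xi_j'$. The pair $(S,S^{(j)})$ is exchangeable. By H\"older's
inequality, $\E\tr[\E[S|\F]S^{r-1}]\le yx^{r-1}$. Therefore
\begin{align}
x^{r-1}(x-y)&\le\sum_{j=1}^m\E\tr\big[(\xi_j-\xi_j')S^{r-1}\big]
=\frac12\sum_{j=1}^m\E\tr\big[(S-S^{(j)})\big(S^{r-1}-(S^{(j)})^{r-1}\big)\big]\nonumber\\
&\stackrel{(*)}{\le}(r-1)\sum_{j=1}^m\E\tr\big[(\xi_j-\xi_j')^2S^{r-2}\big]
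\stackrel{(**)}{\le}2(r-1)\sum_{j=1}^m\E\tr\big[\big(\xi_j^2+(\xi_j')^2\big)S^{r-2}\big].
\label{eq:pairs}
\end{align}
Here $(*)$ follows from~\eqref{eq:mean value} and exchangeability, and $(**)$ holds
because $2A^2+2B^2-(A-B)^2=(A+B)^2$ is positive semidefinite.
By~\eqref{eq:trace holder} and H\"older's inequality,
$$
\sum_{j=1}^m\E\tr\big[(\xi_j')^2S^{r-2}\big]\le
\Big(\E\tr\Big[\Big(\sum_{j=1}^m\xi_j'\Big)S^{r-1}\Big]\Big)^{\frac{r-2}{r-1}}T^s
\le x^{\frac{r(r-2)}{r-1}}T^s,
$$
since $\sum_j\xi_j'$ has the same distribution as $S$. The same bound holds with
$\xi_j$ in place of $\xi_j'$. We have $r-1-\frac{r(r-2)}{r-1}=s-1$,
so~\eqref{eq:pairs} gives $x^{s-1}(x-y)\le4(r-1)T^s$. By the convexity of
$t\mapsto t^s$,
\begin{equation*}
x^s-y^s\le sx^{s-1}(x-y)\le4rT^s.\qedhere
\end{equation*}
\end{proof}

We also need the noncommutative Khintchine inequality of Lust-Piquard~\cite{Lus86}.
To fix the constant, we recall its proof from~\cite{MJCFT14}.

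\begin{lemma}\label{lem:khintchine}
Fix $p>2$ and Hermitian matrices $A_1,\ldots,A_m$. Let $Y=\sum_j\e_jA_j$, where the
$\e_j$ are independent uniform signs, and let $V=\sum_jA_j^2$. Then
$\|V\|_{p/2}\le\tn{Y}_p^2\le2p\|V\|_{p/2}$.
\end{lemma}

\begin{proof}
The first inequality follows from $V=\E[Y^2]$ and Jensen's inequality. For the second,
let $Y^{(j)}=Y-2\e_jA_j$ and $f(t)=t|t|^{p-2}$. Each pair $(Y,Y^{(j)})$ is
exchangeable, so by~\eqref{eq:mean value},
$$
\tn{Y}_p^p=\frac14\sum_{j=1}^m\E\tr\big[(Y-Y^{(j)})(f(Y)-f(Y^{(j)}))\big]
\le2(p-1)\E\tr\big[V|Y|^{p-2}\big].
$$
By H\"older's inequality the last expectation is at most $\|V\|_{p/2}\tn{Y}_p^{p-2}$.
\end{proof}

\section{Random symmetries and square functions}\label{sec:square}

In this section $p>2$ and $r=p/2$. We work with a general partially ordered set $P$.
The setting of Theorem~\ref{thm:main} is that of the chain $1\prec\cdots\prec h$, whose
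down-sets are the sets $[\ell]$ for $0\le\ell\le h$.

For every $t\in P$ and $c\in\prod_{u\prec t}[n_u]$, let $\pi_{t,c}$ be a uniformly
random permutation of $[n_t]$, all of these being independent. Define $\gamma:I\to I$ by
\begin{equation}\label{eq:gamma}
\gamma(i)_t\eqdef\pi_{t,(i_u)_{u\prec t}}(i_t).
\end{equation}
If $J$ is a down-set then the coordinates of $\gamma(i)$ in $J$ depend only on those of
$i$ in $J$. They also determine them, as one sees by solving~\eqref{eq:gamma} along a
linear extension of $\prec$. Hence $\gamma\in\Gamma_P$. For a fixed $i$ the coordinates
of $\gamma(i)$ are independent and uniform. In particular, for a fixed $B\in\B_J$ the
block $\gamma(B)$ is uniform over $\B_J$.

Given arbitrary vectors $\{x_i\}_{i\in I}$ in $L_p$ or in $S_p$, and uniform signs $\e$
that are independent of $\gamma$, denote
\begin{equation}\label{eq:def N}
N(a)\eqdef\bigg(\E\Big\|\sum_{i\in I}\e_ia_ix_{\gamma(i)}\Big\|_p^p\bigg)^{1/p}.
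\end{equation}
If~\eqref{eq:def sym} holds on $\Gamma_P$ then
\begin{equation}\label{eq:N equivalent}
\frac{N(a)}K\le\Big\|\sum_{i\in I}a_ix_i\Big\|_p\le KN(a).
\end{equation}

\begin{remark}\label{rem:reduction}
{\em For every $\delta>0$, a finite dimensional subspace of $L_p$ or of $S_p$ admits a
linear map $U$ into the Hermitian matrices of some finite size such that
$\|x\|_p\le\|Ux\|_p\le(1+\delta)\|x\|_p$. For $L_p$, approximate by simple functions
and use diagonal matrices. For $S_p$, compress to a large finite corner and then apply
the isometry
$A\mapsto2^{-1/p}\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. It is
therefore enough to prove our two-sided estimates for $N$ when the $x_i$ are Hermitian
matrices, provided that the constant obtained in the upper bound is strictly smaller
than the one claimed. One then divides the weights by $1+\delta$.}
\end{remark}

So let the $x_i$ be Hermitian matrices, and put $b_i=a_i^2$ and $W_i=x_i^2$. For a block
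$B$ write $b(B)=\sum_{i\in B}b_i$ and $W_B=\frac1{|B|}\sum_{i\in B}W_i$. Define
\begin{equation}\label{eq:def S}
S\eqdef\sum_{i\in I}b_iW_{\gamma(i)},\qquad
M_J\eqdef\sum_{B\in\B_J}b(B)W_{\gamma(B)},
\end{equation}
and
\begin{equation}\label{eq:def T}
w_J\eqdef\bigg(\frac1{|\B_J|}\sum_{B\in\B_J}\|W_B\|_r^r\bigg)^{1/p},\qquad
T_J\eqdef w_J^2\bigg(\sum_{B\in\B_J}b(B)^r\bigg)^{1/r}.
\end{equation}
The weights $w_J$ do not depend on $a$, and $T_J=(w_J\|a\|_{p,\B_J})^2$.

\begin{lemma}\label{lem:square}
For every down-set $J$ we have $T_J\le\tn{S}_r\le N(a)^2\le2p\tn{S}_r$.
\end{lemma}

\begin{proof}
The last two inequalities follow by applying Lemma~\ref{lem:khintchine} for each fixed
$\gamma$, raising to the power $r$, and averaging over $\gamma$. For the first, condition
on the permutations $\pi_{t,c}$ with $t\in J$. If $i\in B\in\B_J$ then $\gamma(i)$ is
conditionally uniform over $\gamma(B)$. So $M_J$ is a conditional expectation of $S$, and
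$\tn{S}_r\ge\tn{M_J}_r$.

Positive semidefinite matrices satisfy $\|\sum_jA_j\|_r^r\ge\sum_j\|A_j\|_r^r$. Indeed,
if $R$ is the block row $(A_1^{1/2},A_2^{1/2},\ldots)$ then
$\|\sum_jA_j\|_r=\|RR^*\|_r=\|R^*R\|_r$, the diagonal blocks of $R^*R$ are the $A_j$, and
deleting the other blocks does not increase the norm. Therefore
\begin{equation*}
\tn{M_J}_r^r\ge\sum_{B\in\B_J}b(B)^r\,\E\|W_{\gamma(B)}\|_r^r=T_J^r.\qedhere
\end{equation*}
\end{proof}

In order to apply Theorem~\ref{thm:rosenthal} we must replace random permutations by
independent samples. The next lemma does this with no loss in the constant. For
coefficients in $\{0,1\}$ it is due to Hoeffding~\cite{Hoe63}.

\begin{lemma}\label{lem:hoeffding}
Let $\Phi$ be a convex function on a vector space, let $z_1,\ldots,z_n$ be vectors in
this space, and let $\beta_1,\ldots,\beta_n\ge0$. If $\pi$ is a uniform permutation of
$[n]$ and $m:[n]\to[n]$ is a uniform map, then
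$$
\E\,\Phi\Big(\sum_{j=1}^n\beta_jz_{\pi(j)}\Big)\le\E\,\Phi\Big(\sum_{j=1}^n\beta_jz_{m(j)}\Big).
$$
\end{lemma}

\begin{proof}
Call the left hand side $\phi(\beta)$. The function $\phi$ is convex and symmetric. If
$u,v\ge0$ then $(u,v)$ is a convex combination of $(u+v,0)$ and $(0,u+v)$, so merging two
coordinates of $\beta$ into one cannot decrease $\phi$. Hence
$\phi(\beta)\le\phi(\beta^m)$ for each fixed map $m$, where
$\beta^m_k=\sum_{j:\,m(j)=k}\beta_j$. Now
$\phi(\beta^m)=\E_\pi\Phi(\sum_j\beta_jz_{\pi(m(j))})$. It remains to average over $m$,
noting that $\pi\circ m$ is a uniform map.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By~\eqref{eq:N equivalent}, Theorem~\ref{thm:main} is a consequence of the following
lemma, which assumes no symmetry.

\begin{lemma}\label{lem:averaged}
Let $p>2$ and let $P$ be the chain $1\prec\cdots\prec h$. For any vectors
$\{x_i\}_{i\in I}$ in $L_p$ or in $S_p$ there are $w_0,\ldots,w_h\ge0$ such that every
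$a\in\R^I$ satisfies
$$
\max_{0\le\ell\le h}w_\ell\|a\|_{p,\B_\ell}\le N(a)\le
3p\bigg(\sum_{\ell=0}^h\big(w_\ell\|a\|_{p,\B_\ell}\big)^\kappa\bigg)^{1/\kappa}.
$$
\end{lemma}

\begin{proof}
By Remark~\ref{rem:reduction} it suffices to treat Hermitian matrices and to obtain
$\sqrt8$ in place of $3$. We use the notation~\eqref{eq:def S} and~\eqref{eq:def T},
writing $\ell$ for the down-set $[\ell]$. The lower bound is contained in
Lemma~\ref{lem:square}.

Fix $\ell\in[h]$ and let $\F$ be generated by the permutations $\pi_{t,c}$ with $t<\ell$.
For $A\in\B_{\ell-1}$ let $A[j]\in\B_\ell$ be the part of $A$ on which the $\ell$th
coordinate is $j$. The block $\gamma(A)$ is $\F$-measurable, and
$$
M_\ell=\sum_{A\in\B_{\ell-1}}\sum_{j=1}^{n_\ell}b(A[j])\,W_{\gamma(A)[\pi_A(j)]},
$$
where the $\pi_A$ are uniform permutations, independent of each other and of $\F$. Let
$\widetilde M_\ell$ be obtained by replacing them with independent uniform maps
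$m_A:[n_\ell]\to[n_\ell]$. Applying Lemma~\ref{lem:hoeffding} to one block $A$ at a time,
with all the other random objects held fixed, we get
$\tn{M_\ell}_r\le\tn{\widetilde M_\ell}_r$.

The summands $\xi_{A,j}=b(A[j])W_{\gamma(A)[m_A(j)]}$ of $\widetilde M_\ell$ are positive
semidefinite and conditionally independent given $\F$. We have
$\E[\xi_{A,j}|\F]=b(A[j])W_{\gamma(A)}$, and therefore
$\E[\widetilde M_\ell|\F]=M_{\ell-1}$. The block $\gamma(A)[m_A(j)]$ is uniform over
$\B_\ell$, so $\sum_{A,j}\tn{\xi_{A,j}}_r^r=T_\ell^r$. By Theorem~\ref{thm:rosenthal},
$$
\tn{M_\ell}_r^s\le\tn{M_{\ell-1}}_r^s+8rT_\ell^s.
$$
Sum this over $\ell$. Since $M_h=S$ and $\tn{M_0}_r=T_0$, we obtain
$$
\tn{S}_r\le(8r)^{1/s}\Big(\sum_{\ell=0}^hT_\ell^s\Big)^{1/s}\le
4p\Big(\sum_{\ell=0}^hT_\ell^s\Big)^{1/s}.
$$
By Lemma~\ref{lem:square}, $N(a)^2\le8p^2(\sum_\ell T_\ell^s)^{1/s}$. This is the desired
bound, because $T_\ell=(w_\ell\|a\|_{p,\B_\ell})^2$ and $2s=\kappa$.
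\end{proof}

\begin{remark}
{\em The weights can be read off from the sequence. If $a=\1_B$ with $B\in\B_\ell$ then
$S=|B|W_{\gamma(B)}$, so Lemma~\ref{lem:square} gives
$w_\ell\le N(\1_B)/\sqrt{|B|}\le2\sqrt p\,w_\ell$. Thus a block symmetric sequence is
determined up to equivalence by $h+1$ numbers, namely the norms of its sums over one block
from each level.}
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}

The upper bound follows from Theorem~\ref{thm:main}, since
$\frac1\kappa=\max\{\frac1p,\frac12-\frac1p\}$. For the lower bound we use three examples.
In each of them write $\|a\|=\|\sum_ia_ix_i\|_p$, and let $w_0,\ldots,w_h$ be any weights
with $w_m\|a\|_{p,\B_m}\le\|a\|$ for all $a$ and $m$. Testing on a block gives
\begin{equation}\label{eq:weights}
w_m\le\frac{\|\1_B\|}{\sqrt{|B|}},\qquad B\in\B_m.
\end{equation}
We will find $a$ for which $\|a\|$ is large while $\max_mw_m\|a\|_{p,\B_m}$ is bounded.
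Note that $a=\1_{[k]^h}$ satisfies $\|a\|_{p,\B_m}=k^{m/p+(h-m)/2}$.

\smallskip
\noindent\emph{The bound $(h+1)^{1/p}$.} Take $n_1=\cdots=n_h=k^2$ and $a=\1_{[k]^h}$, and
consider the norm~\eqref{eq:model} with the coefficients $1/\|a\|_{p,\B_\ell}$. Then
$\|a\|=(h+1)^{1/p}$. For $B\in\B_m$, the ratio $\|\1_B\|_{p,\B_\ell}/\sqrt{|B|}$ equals $1$
if $\ell\le m$, and it equals $k^{-2(\ell-m)(1/2-1/p)}$ if $\ell>m$.
By~\eqref{eq:weights},
$$
\big(w_m\|a\|_{p,\B_m}\big)^p\le\sum_{\ell=0}^hk^{-|\ell-m|(p/2-1)},
$$
which tends to $1$ as $k\to\infty$. Hence $D(p,h)\ge(h+1)^{1/p}$.

\smallskip
\noindent\emph{The bound $(1+h/2)^{1/2-1/p}$ for $p\ge4$.} Take $n_1=\cdots=n_h=n$. Keep
each block of $\B_1,\ldots,\B_h$ independently with probability $\frac12$, and let
$\delta_i$ be the indicator of the event that the $h$ blocks containing $i$ are all kept.
Let $g_i$ be independent centered Gaussian variables with $\|g_i\|_p=1$, independent of
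these choices. The sequence $x_i=g_i\delta_i$ is $1$-block symmetric, and
$\|a\|^p=\E(\sum_ia_i^2\delta_i)^{p/2}$. By the law of large numbers and bounded
convergence, the right hand side of~\eqref{eq:weights} tends to $2^{-m/p-(h-m)/2}$ as
$n\to\infty$. So $a=\1_{[2]^h}$ satisfies $w_m\|a\|_{p,\B_m}\le1+o(1)$ for all $m$.

The variable $Z=\sum_{i\in[2]^h}\delta_i$ is the size of generation $h$ in a branching
process whose offspring distribution has mean $1$ and variance $\frac12$. Thus $\E Z=1$ and
$\E Z^2=1+h/2$. Since $p/2-1\ge1$, Jensen's inequality for the probability measure with
density $Z$ gives
$$
\|a\|^p=\E\big[Z\cdot Z^{p/2-1}\big]\ge(1+h/2)^{p/2-1}.
$$
Hence $D(p,h)\ge(1+h/2)^{1/2-1/p}$.

\smallskip
\noindent\emph{The bound $cp/\log p$.} This is the example of~\cite{JSZ85}. By taking
$n_2=\cdots=n_h=1$ we may assume that $h=1$. Let $k=\lceil p/\log p\rceil$ and
$\theta=1/(kp)$, and let $x_1,\ldots,x_n$ be independent variables that take each of the
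values $\pm1$ with probability $\theta/2$ and vanish otherwise. By~\eqref{eq:weights} we
have $w_1\le\theta^{1/p}$. By~\eqref{eq:weights}, Lemma~\ref{lem:khintchine} and the law of
large numbers, $w_0\le(1+o(1))\sqrt{2p\theta}$ as $n\to\infty$. So $a=\1_{[k]}$ satisfies
$w_1\|a\|_p\le1$ and $w_0\|a\|_2\le\sqrt2+o(1)$. On the other hand, the event
$x_1=\cdots=x_k=1$ shows that $\|a\|\ge k(2kp)^{-k/p}\gtrsim p/\log p$.\qed

\section{Proof of Theorem~\ref{thm:small p}}

\begin{lemma}\label{lem:truncation}
Let $\xi_1,\ldots,\xi_n$ be nonnegative random variables and put $\eta_j=\min\{1,\xi_j\}$.
Assume that $\E[\eta_j\eta_k]\le2\,\E\eta_j\,\E\eta_k$ whenever $j\ne k$. Then
$\mu=\sum_j\E\eta_j$ satisfies
$$
\frac14\min\{1,\mu\}\le\E\min\Big\{1,\sum_{j=1}^n\xi_j\Big\}\le\min\{1,\mu\}.
$$
\end{lemma}

\begin{proof}
Let $Y=\sum_j\eta_j$. Then $\min\{1,\sum_j\xi_j\}=\min\{1,Y\}$, which gives the upper bound.
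We may assume that $\mu>0$. Since $\E Y^2\le\mu+2\mu^2$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\E\min\{1,Y\}\ge\E\Big[\frac Y{1+Y}\Big]\ge\frac{\mu^2}{\E[Y(1+Y)]}\ge\frac{\mu}{2(1+\mu)}
\ge\frac14\min\{1,\mu\}.\qedhere
\end{equation*}
\end{proof}

Say that a random array $V\in[0,\infty)^I$ \emph{represents} a truncation function $\psi$ if
$$
\forall\,a\in\R^I,\qquad4^{-h}\psi(a)\le\E\min\Big\{1,\sum_{i\in I}a_i^2V_i\Big\}\le\psi(a).
$$
Write $C_p=\frac2{p(2-p)}$, so that $\int_0^\infty\min\{1,z/t^2\}t^{p-1}dt=C_pz^{p/2}$ for
$z\ge0$. If $V$ represents $\psi$, it follows that
\begin{equation}\label{eq:represent}
4^{-h}\int_0^\infty\psi(a/t)t^{p-1}dt\le C_p\,\E\Big(\sum_{i\in I}a_i^2V_i\Big)^{p/2}\le
\int_0^\infty\psi(a/t)t^{p-1}dt.
\end{equation}

\begin{lemma}\label{lem:represent}
For every $v\in[0,\infty)^I$ the array $(v_{\gamma(i)})_{i\in I}$, with $\gamma$ as
in~\eqref{eq:gamma}, represents some truncation function. Conversely, every truncation
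function is represented by a bounded random array whose distribution is invariant under
$\Gamma$.
\end{lemma}

\begin{proof}
We prove both assertions by induction on $h$. They are immediate for $h=0$.

For the first, write $\gamma(j,i')=(\pi(j),\gamma_j(i'))$. Here $\pi$ is a uniform
permutation of $[n_1]$, each $\gamma_j$ is the map~\eqref{eq:gamma} for the last $h-1$
levels, and all of these are independent. Let $\psi_m$ be the truncation function that the
inductive hypothesis associates to the slice $v_m$, and let
$\xi_j=\sum_{i'}a_{j,i'}^2v_{\pi(j),\gamma_j(i')}$. The numbers
$f(j,m)=\E[\eta_j|\pi(j)=m]$ lie between $4^{1-h}\psi_m(a_j)$ and $\psi_m(a_j)$. For
$j\ne k$,
$$
\E[\eta_j\eta_k]=\frac1{n_1(n_1-1)}\sum_{m\ne m'}f(j,m)f(k,m')\le2\,\E\eta_j\,\E\eta_k.
$$
By Lemma~\ref{lem:truncation}, our array represents $\min\{1,\sum_j\varphi(a_j)\}$, where
$\varphi=\frac1{n_1}\sum_m\psi_m$.

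For the second, let $\psi(a)=\min\{1,\sum_j\varphi(a_j)\}$, where
$\varphi=\sum_m\lambda_m\psi_m$ is a convex combination. Construct the slices
$V_1,\ldots,V_{n_1}$ independently of each other: for each slice, choose an index $m$ with
probability $\lambda_m$, and then sample from the invariant array that represents $\psi_m$.
The distribution of $V$ is invariant under $\Gamma$. By Lemma~\ref{lem:truncation}, applied
to the independent variables $\xi_j=\sum_{i'}a_{j,i'}^2V_{j,i'}$, it represents $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small p}]
Definition~\eqref{eq:def N} and inequality~\eqref{eq:N equivalent} are valid for $p<2$ as
well. Take a linear map $U$ from the span of the $x_i$ into some $\ell_p^d$ with
$\|x\|_p\le\|Ux\|_p\le\sqrt2\|x\|_p$. The Khintchine inequality, with the constant
of~\cite{Sza76}, states that for $1\le p\le2$ the $L_p$ norm of $\sum_i\e_iz_i$ lies between
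$\|z\|_2/\sqrt2$ and $\|z\|_2$. Hence $Q(a)/2\le N(a)\le Q(a)$, where
$$
Q(a)^p=\sum_{\omega=1}^d\E\Big(\sum_{i\in I}a_i^2\,(Ux_{\gamma(i)})(\omega)^2\Big)^{p/2}.
$$
Let $\psi_\omega$ be the truncation function that Lemma~\ref{lem:represent} associates to
$v_i=C_p^{-2/p}(Ux_i)(\omega)^2$. By~\eqref{eq:represent} we have
$4^{-h/p}|a|_\Psi\le Q(a)\le|a|_\Psi$, and~\eqref{eq:small p} follows.

For the converse, let $V^\omega$ be an invariant array that represents $\psi_\omega$. Let
$g_i$ be independent centered Gaussian variables with $\|g_i\|_p=1$, independent of these
arrays. Define $x_i=C_p^{1/p}(g_i\sqrt{V_i^\omega})_{\omega=1}^d$, an element of the $\ell_p$
sum of $d$ copies of $L_p$. This sequence is $1$-block symmetric, and
$\|\sum_ia_ix_i\|_p^p=C_p\sum_\omega\E(\sum_ia_i^2V_i^\omega)^{p/2}$.
Now~\eqref{eq:represent} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:distortion}}

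For $v\in[0,1]^h$ let $|a|_v$ be the iterated mixed norm on $\R^I$ with exponents
$1/v_1,\ldots,1/v_h$. The norm of $X$ is $|\cdot|_u$, where $u_t=1/q_t$. Also,
$\|a\|_{p,\B_\ell}=|a|_{v^\ell}$, where $v^\ell_t=1/p$ for $t\le\ell$ and $v_t^\ell=1/2$ for
$t>\ell$. H\"older's inequality, applied one level at a time, shows that
$v\mapsto\log|a|_v$ is convex, and that
\begin{equation}\label{eq:compare}
|a|_v\le\prod_{t=1}^hn_t^{(v_t-v_t')_+}\cdot|a|_{v'}.
\end{equation}
If $a$ is the indicator of a box $[k_1]\times\cdots\times[k_h]$ then
$|a|_v=\prod_tk_t^{v_t}$. So equality holds in~\eqref{eq:compare} for a suitable box, and the
largest number $\lambda_\ell$ with $\lambda_\ell|\cdot|_{v^\ell}\le|\cdot|_u$ is
$\lambda_\ell=\prod_tn_t^{-(v_t^\ell-u_t)_+}$. Define
$$
\|a\|_*\eqdef\max_{0\le\ell\le h}\lambda_\ell|a|_{v^\ell}\qquad\text{and}\qquad
D\eqdef\max_{a\ne0}\frac{|a|_u}{\|a\|_*}.
$$

We first compare $D$ with the two distortions. We have $\|a\|_*\le|a|_u\le D\|a\|_*$.
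So~\eqref{eq:model} and Remark~\ref{rem:reduction} give
$c_{S_p}(X)\le c_{L_p}(X)\le(h+1)^{1/p}D$. Conversely, suppose that $x_i\in S_p$ satisfy
$|a|_u\le\|\sum_ia_ix_i\|_p\le C|a|_u$ for all $a$. The norm $|\cdot|_u$ is invariant under
$\Gamma$ and under changes of signs, so $|a|_u\le N(a)\le C|a|_u$. The weights of
Lemma~\ref{lem:averaged} therefore satisfy $w_\ell\le C\lambda_\ell$, and
$$
|a|_u\le N(a)\le3p(h+1)^{1/\kappa}C\|a\|_*.
$$
Thus $D\le3p(h+1)^{1/\kappa}c_{S_p}(X)$.

Let $\Delta$ be the minimum in~\eqref{eq:distortion}. It remains to show that
$2^{-h}\Delta\le D\le\Delta$. For a probability vector $\theta=(\theta_0,\ldots,\theta_h)$ and
$y\in\prod_t[0,\log n_t]$, put
$$
F(\theta,y)=\sum_{\ell=0}^h\theta_\ell\Big(\log\frac1{\lambda_\ell}+\sum_{t=1}^h(u_t-v_t^\ell)y_t\Big).
$$
Write $\tau_t=\sum_{\ell\ge t}\theta_\ell$ and $\bar v=\sum_\ell\theta_\ell v^\ell$, so that
$\bar v_t=\frac{\tau_t}p+\frac{1-\tau_t}2$. Then
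$$
\max_yF(\theta,y)=\sum_{\ell=0}^h\theta_\ell\log\frac1{\lambda_\ell}+
\sum_{t=1}^h(u_t-\bar v_t)_+\log n_t=\sum_{t=1}^he_p(q_t,\tau_t)\log n_t.
$$
As $\theta$ varies, $\tau$ runs over all the sequences allowed in~\eqref{eq:distortion}. Hence
$\log\Delta=\min_\theta\max_yF(\theta,y)$. By~\eqref{eq:compare} and convexity, every $\theta$
satisfies
$$
|a|_u\le\prod_{t=1}^hn_t^{(u_t-\bar v_t)_+}\prod_{\ell=0}^h|a|_{v^\ell}^{\theta_\ell}\le
e^{\max_yF(\theta,y)}\|a\|_*,
$$
and so $D\le\Delta$. The function $F$ is affine in each variable, so by the minimax theorem
there is $y$ with $F(\theta,y)\ge\log\Delta$ for all $\theta$. Let $a$ be the indicator of the
box with sides $k_t=\lfloor e^{y_t}\rfloor$. Since $|\log k_t-y_t|\le\log2$ and
$|u_t-v_t^\ell|\le1$, for every $\ell$ we have
$$
\frac{|a|_u}{\lambda_\ell|a|_{v^\ell}}=\frac1{\lambda_\ell}\prod_{t=1}^hk_t^{u_t-v_t^\ell}\ge2^{-h}\Delta.
$$
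Therefore $D\ge2^{-h}\Delta$.\qed

\section{Proof of Theorem~\ref{thm:poset}}

Keep the notation of Section~\ref{sec:square}. We will show that for arbitrary $b_i\ge0$ and
positive semidefinite $W_i$, the quantities in~\eqref{eq:def S} and~\eqref{eq:def T} satisfy
\begin{equation}\label{eq:poset goal}
\tn{S}_r\le(25r)^{|P|}\Big(\sum_JT_J^r\Big)^{1/r}.
\end{equation}
Since $\sqrt{2p}\,(25r)^{|P|/2}\le(5p)^{|P|}$, the theorem then follows from
Lemma~\ref{lem:square}, Remark~\ref{rem:reduction} and~\eqref{eq:N equivalent}. We use induction
on $|P|$, as in the moment inequalities for nonnegative $U$-statistics of~\cite{GLZ00}. For
$P=\emptyset$ the set $I$ is a single point and~\eqref{eq:poset goal} is an equality.

Let $t$ be a maximal element of $P$, let $Q=\{u\in P:\ u\preceq t\}$, and let $\F$ be generated
by the permutations $\pi_{u,c}$ with $u\ne t$. Grouping the indices $i$ according to
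$c=(i_u)_{u\prec t}$ and $j=i_t$, we can write
$$
S=\sum_c\sum_{j=1}^{n_t}\xi\big(c,j,\pi_{t,c}(j)\big),
$$
where the matrices $\xi(c,j,k)$ are positive semidefinite and $\F$-measurable. Let
$\widetilde S=\sum_{c,j}\xi(c,j,m_c(j))$, where the $m_c:[n_t]\to[n_t]$ are uniform maps,
independent of each other and of $\F$.

The summands are not of the product form required in Lemma~\ref{lem:hoeffding}, so we compare
$S$ and $\widetilde S$ by a coupling. Let $E_{c,j}$ be the event that $m_c$ takes the value
$m_c(j)$ only once. Given the maps, choose $\pi_{t,c}$, independently for each $c$, uniformly
among the permutations that agree with $m_c$ at every $j$ for which $E_{c,j}$ occurs. Composing
$m_c$ and $\pi_{t,c}$ on the left with a fixed permutation preserves their joint distribution
and the event $E_{c,j}$. Hence $\pi_{t,c}$ is uniform and independent of $E_{c,j}$, and this
event has probability $(1-1/n_t)^{n_t-1}\ge1/e$. By positivity,
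$S\le e\,\E[\widetilde S\,|\,\F,(\pi_{t,c})_c]$ in the semidefinite order. By Jensen's inequality
and Theorem~\ref{thm:rosenthal},
\begin{equation}\label{eq:poset step}
\tn{S}_r\le e\tn{\widetilde S}_r\le e\tn{\E[\widetilde S|\F]}_r+
8er\Big(\sum_{c,j}\tn{\xi(c,j,m_c(j))}_r^r\Big)^{1/r}.
\end{equation}

Since $t$ is maximal, $\E[\widetilde S|\F]$ is the sum $S$ that corresponds to
$P\setminus\{t\}$, with $b$ summed and $W$ averaged over the coordinate $t$. This operation does
not change $T_J$ when $t\notin J$. By the inductive hypothesis,
$$
\tn{\E[\widetilde S|\F]}_r^r\le(25r)^{r(|P|-1)}\sum_{J\not\ni t}T_J^r.
$$

Next, the pair $(c,j)$ specifies a block $A\in\B_Q$, and $\xi(c,j,m_c(j))$ has the same
distribution as $\sum_{i\in A}b_iW_{\gamma(i)}$. The block $A'=\gamma(A)$ is uniform over $\B_Q$,
and it depends only on the permutations $\pi_{u,c'}$ with $u\in Q$. Identify both $A$ and $A'$
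with $\prod_{u\notin Q}[n_u]$. Given $A'$, the map $\gamma:A\to A'$ is then distributed as the
map~\eqref{eq:gamma} for $P\setminus Q$. The down-sets of $P\setminus Q$ are the sets
$J\setminus Q$, where $J$ is a down-set of $P$ that contains $t$. So the inductive hypothesis
gives
$$
\E\Big[\Big\|\sum_{i\in A}b_iW_{\gamma(i)}\Big\|_r^r\,\Big|\,A'\Big]\le(25r)^{r(|P|-1)}
\sum_{J\ni t}\bigg(\sum_{\substack{B\in\B_J\\B\subseteq A}}b(B)^r\bigg)
\bigg(\frac{|\B_Q|}{|\B_J|}\sum_{\substack{B'\in\B_J\\B'\subseteq A'}}\|W_{B'}\|_r^r\bigg).
$$
Averaging over $A'$ and summing over $A$, we get
$$
\sum_{c,j}\tn{\xi(c,j,m_c(j))}_r^r\le(25r)^{r(|P|-1)}\sum_{J\ni t}T_J^r.
$$
Substituting these two estimates into~\eqref{eq:poset step} proves~\eqref{eq:poset goal},
because $e+8er\le25r$.\qed

\end{document}
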